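\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\title{Fano manifolds of Picard number one from cones over Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\ra{\rightarrow}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{abstract}
We construct infinite series of Fano manifolds of Picard number one, including
manifolds of index one in every dimension $n\ge 4$. They are sections of a variety
of index four which is covered by $2^{N-1}$ copies of the affine cone over the
Grassmannian $G(2,N)$. We give closed formulas for their degrees and Hodge numbers.
For $n\ge 5$ they are not deformation equivalent to complete intersections in rational
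homogeneous spaces or in weighted projective spaces. The hyperplane sections are
rational, and from dimension ten on their Hodge structure is of Calabi-Yau type.
\end{abstract}

\maketitle

\section{Introduction}

In dimension three, a Fano manifold of Picard number one can be cut out of a weighted
projective space or of a rational homogeneous space \cite{Mu89}. The search for
examples in higher dimension has mostly followed this pattern. K\"uchle \cite{Ku95}
listed the fourfolds of index one defined by homogeneous bundles on Grassmannians, and
other homogeneous spaces have recently been explored in \cite{Fr26, FM26}. The linear
sections of index one of the Grassmannians $G(2,N)$ form a typical series, with one
family in each dimension. Manivel \cite{Ma15} showed that this series has two different
homogeneous models, and pointed out the interest of closed formulas for its Hodge
numbers.

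The ambient variety does not need to be homogeneous, nor even smooth. It is enough that
its singular locus be small compared to its index, so that a Fano section can avoid it.
This is how Ottem and Rennemo \cite{OR24} obtained Fano manifolds with non trivial Brauer
group from symmetric determinantal loci. But the condition is restrictive, and few
infinite series are known to satisfy it.

In this note we use a projective variety $\Sigma_N$ of dimension $2N-3$ and index four,
whose singularities are isolated: it is covered by affine cones over $G(2,N)$. Our main
result, Theorem \ref{main}, is that its smooth sections have Picard number one, with
degrees given by the tangent numbers and Hodge numbers given by a residue formula.
We get six infinite series of Fano manifolds, of indices one, two and three. From
dimension five on their fourth Betti number is $N+2$, which sets them apart from the
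complete intersections in homogeneous or weighted projective spaces. The series of
index three consists of rational manifolds, and for $N\ge 7$ their Hodge structure is of
Calabi-Yau type, an even weight analogue of those studied in \cite{IM15}.

The variety $\Sigma_N$ itself is not new. It is the projective spectrum of the Cox ring
of the blow-up of $\PP^{N-3}$ at $N$ points, whose determinantal generators were found by
Castravet and Tevelev \cite{CT06}. This ring is also the algebra of $sl_2$ conformal blocks
in genus zero \cite{Man18}. Sturmfels and Xu \cite{SX10} related its Hilbert function to
the Verlinde formula and degenerated it to the toric Fano varieties of index four of
\cite{BW07}, and Sturmfels and Velasco \cite{SV10} embedded it in a spinor variety. The
index and the degree of $\Sigma_N$ can be read from these papers, and the idea of
studying a Cox ring by inverting one generator appears in \cite{BP04}. What seems to be
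new is the resulting series of smooth Fano manifolds, and the determination of their
cohomology. We give an elementary construction of $\Sigma_N$, so that the proofs do not
depend on these interpretations.

This is a construction and not a classification. We do not prove that our families are
locally complete, nor that they have no description by homogeneous bundles of higher
rank. We work over the complex numbers.

\section{A variety covered by cones}

Let $C_N$ be the affine cone over $G(2,N)$. It is the quotient by $SL_2$ of the space of
$N$-tuples of vectors $v_i=(\xi_i,\eta_i)\in\CC^2$. It has dimension $2N-3$, it is
factorial and Gorenstein, and outside its vertex the quotient map is a principal bundle.
The vertex is singular for $N\ge 4$.

\subsection{Determinants and their symmetries}

Fix distinct complex numbers $a_1,\ldots,a_N$, with $N\ge 2$. For a subset $I$ of
$\{1,\ldots,N\}$ with $k+l$ elements, let $\Delta_I^{k,l}(\xi,\eta)$ be the determinant
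of the matrix with columns
$$(\xi_i,a_i\xi_i,\ldots,a_i^{k-1}\xi_i,\ \eta_i,a_i\eta_i,\ldots,a_i^{l-1}\eta_i),
\qquad i\in I.$$
If $J$ has even cardinality $2k$ we let $D_J=\Delta_J^{k,k}$, with $D_\emptyset=1$.
This is an invariant of $SL_2$, hence a function on $C_N$, and the $D_{\{i,j\}}$ are
the Pl\"ucker coordinates. So the $2^{N-1}$ functions $D_J$ define a closed embedding of
$C_N$ in the affine chart $D_\emptyset\ne 0$ of $\PP^{2^{N-1}-1}$. We define $\Sigma_N$ as
the closure of its image, and we denote by $H$ the hyperplane class.

The following symmetries come from the Hecke transformations of rank two bundles on the
projective line. We write $J\triangle K$ for the symmetric difference.

\begin{proposition}\label{sym}
For every even subset $K$, the variety $\Sigma_N$ is preserved by a projective
transformation $\sigma_K$ which sends each coordinate $D_J$ to a non zero multiple of
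$D_{J\triangle K}$. In particular each open subset $U_J=\{D_J\ne 0\}$ of $\Sigma_N$ is
isomorphic to $C_N$, and $\Sigma_N$ is smooth outside the $2^{N-1}$ coordinate points.
\end{proposition}

\begin{proof}
Composing such transformations, we may suppose that $K=\{1,2\}$. If $v_m=(c,0)$ and
$m\notin I$, then
$$\Delta_{I\cup m}^{k+1,l}(\xi,\eta)=\pm c\,\Delta_I^{k,l}((a-a_m)\xi,\eta).$$
Indeed, replace the polynomials $1,z,\ldots,z^k$ which index the first rows by
$1$, $z-a_m$, \ldots, $(z-a_m)z^{k-1}$, and expand along the column $m$. There is a similar
rule when $v_m=(0,c)$.

A general point of $C_N$ is represented by a tuple $v$ with $v_1=(1,0)$ and $v_2=(0,p)$,
where $p\ne 0$. For $i\ge 3$ let $\alpha_i=a_i-a_1$ and $\beta_i=a_i-a_2$, and define $v'$ by
$$v'_1=(0,1),\qquad v'_2=(p^{-1},0),\qquad v'_i=(\alpha_i\xi_i,\beta_i\eta_i).$$
Let $I\subset\{3,\ldots,N\}$, and denote by $\alpha_I,\beta_I$ the products of the
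$\alpha_i,\beta_i$ over $I$. If $|I|=2k$ the two rules give
$$\begin{array}{rclcl}
D_I(v') & = & \Delta_I^{k,k}(\alpha\xi,\beta\eta) & = & \pm p^{-1}D_{I\cup\{1,2\}}(v),\\
D_{I\cup\{1,2\}}(v') & = & \pm p^{-1}\Delta_I^{k,k}(\alpha\beta\xi,\alpha\beta\eta)
 & = & \pm p^{-1}\alpha_I\beta_I\,D_I(v).
\end{array}$$
If $|I|=2k-1$ they give
$$\begin{array}{rclcl}
D_{I\cup 2}(v') & = & \pm p^{-1}\Delta_I^{k-1,k}(\alpha\beta\xi,\beta\eta)
 & = & \pm p^{-1}\beta_I\,D_{I\cup 1}(v),\\
D_{I\cup 1}(v') & = & \pm\Delta_I^{k,k-1}(\alpha\xi,\alpha\beta\eta)
 & = & \pm p^{-1}\alpha_I\,D_{I\cup 2}(v).
\end{array}$$
In all cases $D_{J\triangle K}(v')=p^{-1}c_JD_J(v)$, for a non zero constant $c_J$ which
does not depend on $v$. The projective transformation defined by these constants maps a
dense subset of $\Sigma_N$ into $\Sigma_N$, so it preserves $\Sigma_N$.
\end{proof}

The torus $T=(\CC^*)^N$ acts on $\Sigma_N$ by rescaling the vectors $v_i$. The coordinate
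$D_J$ has weight $t^J=\prod_{i\in J}t_i$. These weights are distinct, so the fixed points
are the coordinate points. Conjugation by $\sigma_K$ inverts the $t_i$ for $i\in K$.

\begin{proposition}\label{class}
The variety $\Sigma_N$ is normal and Gorenstein. Its class group is $\ZZ H$ and its
canonical class is $-4H$.
\end{proposition}

\begin{proof}
The first assertion is local. Let us check that $D_J$ is an irreducible polynomial when
$|J|=2k>0$. It is linear in each $v_i$, $i\in J$, and homogeneous in the $\xi_i$'s.
A proper factor would be multilinear in the vectors indexed by a proper non empty subset
$J_1\subset J$, and homogeneous in the $\xi_i$'s. Then $|A\cap J_1|$ would be the same for
all the monomials $\prod_{A}\xi_i\prod_{J\setminus A}\eta_i$ of $D_J$. But every subset
$A$ with $k$ elements occurs, since its coefficient is, up to sign, a product of two
Vandermonde determinants.

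Under $U_J\simeq C_N$, the divisor $D_\emptyset=0$ becomes the prime divisor $D_J=0$.
No other coordinate vanishes identically on it, so these local pieces all overlap, and
$D_\emptyset=0$ is a prime divisor of $\Sigma_N$. Its complement is factorial, so the
class group is $\ZZ H$.

The canonical module of $C_N$ is generated by the contraction of the volume form of
$(\CC^2)^N$ with a basis of $sl_2$. Its weight is $(t_1\cdots t_N)^2$. By symmetry the
generator on $U_J$ has weight $(t_1\cdots t_N)^2(t^J)^{-4}$, while $O(1)$ is generated
there in weight $t^J$. The canonical class, being a multiple of $H$, must be $-4H$.
\end{proof}

\medskip\noindent {\it Remark}. We have $\Sigma_2=\PP^1$ and $\Sigma_3=\PP^3$, and
$\Sigma_4\subset\PP^7$ is an intersection of two quadrics with eight nodes. The
interesting range is $N\ge 5$.

\subsection{Cohomology of the smooth locus}

Let $\Sigma_N^\circ$ be the complement of the coordinate points in $\Sigma_N$. Define
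integers $B_p$ by
$$B(q)=\sum_{p\ge 0}B_pq^p=\frac{(1+q^2)^N}{(1-q)(1-q^2)}=1+q+(N+2)q^2+\cdots$$

\begin{proposition}\label{betti}
Let $i\le 2N-4$. If $i$ is odd then $H^i(\Sigma_N^\circ,\QQ)=0$. If $i=2p$, this group is
of type $(p,p)$ and has dimension $B_p$.
\end{proposition}

\begin{proof}
The blow-up $\tilde\Sigma$ of the coordinate points is smooth. Its exceptional divisor $E$
is a disjoint union of copies of $G(2,N)$, with normal bundle $O(-1)$. The torus $T$ has
finitely many fixed points on $\tilde\Sigma$, whose cohomology is therefore algebraic
\cite{BB73}. By the hard Lefschetz theorem on $E$, the Gysin map
$H^{i-2}(E)\ra H^i(\tilde\Sigma)$ is injective for $i\le 2N-3$. So for $i\le 2N-4$ its
cokernel is $H^i(\Sigma_N^\circ)$, and only the dimension remains to be found.

Write $P$ for Poincar\'e polynomials, in a variable $q$ of degree two. The virtual
Poincar\'e polynomial of $\Sigma_N^\circ$ is $e_N=P(\tilde\Sigma)-P(E)$. By Poincar\'e
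duality, the dimensions we want are the coefficients, up to degree $N-2$, of
$$f_N(q)=P(\tilde\Sigma)-qP(E)=q^{2N-3}e_N(q^{-1}).$$

For $N\ge 3$, consider the linear projection of $\Sigma_N$ to the coordinates $D_J$ with
$N\notin J$. Its base locus is exchanged by $\sigma_{\{1,N\}}$ with the locus where all the
$D_J$ with $N\in J$ vanish, which is $\Sigma_{N-1}$. Outside the base locus we get a
morphism to $\Sigma_{N-1}$. It is compatible with the $\sigma_K$ for $N\notin K$, so over
each chart it is the map $C_N\ra C_{N-1}$ which forgets $v_N$. This map is a rank two
vector bundle outside the vertex, and its fiber over the vertex is $\CC^{N-1}$. Hence
$$e_N+2^{N-1}=(e_{N-1}+2^{N-2})+q^2e_{N-1}+2^{N-2}q^{N-1}.$$
This reads $f_N=(1+q^2)f_{N-1}+2^{N-2}(q^{N-2}-q^{2N-3})$. Since $f_2=1-q$, we get
$$f_N=B(q)-\frac{(2q)^{N-1}}{(1-q)^2}+\frac{q(2q^2)^{N-1}}{1-q^2},$$
which agrees with $B(q)$ up to degree $N-2$.
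\end{proof}

\subsection{Twisted differential forms}

Let $y$ be a variable, and write $u=t+t^{-1}$. For $k\in\ZZ$ the expression
$$\psi_k(u)=(t-t^{-1})\,\frac{t^k(t^2+y)-(1+yt^2)}{t^k(t^2+y)+(1+yt^2)}$$
is invariant under $t\mapsto t^{-1}$, so it is a rational function of $u$ and $y$. We let
$$Q(u)=(1+y)\big(yu^2+(1-y)^2\big),\qquad R(u)=\frac{2(1+yu+y^2)}{2-u},$$
$$\Phi_k(y)=\Res_{u=2}\ \frac{\psi_k(u)R(u)^N}{4Q(u)}\,du.$$
This is a rational function of $y$, regular at $y=0$, that we also consider as a power
series. Below, $\Omega^p$ is the $p$-th wedge power of the sheaf of K\"ahler differentials.

\begin{proposition}\label{chi}
There is a power series $\gamma(y)$, independent of $k$, such that
$$\sum_p\chi(\Sigma_N,\Omega^p(k))\,y^p=\Phi_k(y)+\gamma(y)\qquad\forall k\in\ZZ.$$
\end{proposition}

\begin{proof}
All the computations are made coefficient by coefficient in $y$. Each coordinate chart of
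the ambient projective space is contracted to its origin by a one parameter subgroup of
$T$. So by the localization theorem, the equivariant Euler characteristic of an
equivariant coherent sheaf is the sum of the Hilbert series of its modules of sections on
these charts, considered as rational functions. Let $I(t)$ be the sum over $p$ of $y^p$
times the Hilbert series of $\Omega^p_{C_N}$. By Proposition \ref{sym}, the left hand side
is the value at $t=1$ of
\begin{equation}\label{loc}
\sum_\epsilon t^{-k\epsilon/2}\,I(t_1^{\epsilon_1},\ldots,t_N^{\epsilon_N}),
\end{equation}
where $\epsilon\in\{\pm1\}^N$ has an even number of minus signs and
$t^{-k\epsilon/2}=\prod_it_i^{-k\epsilon_i/2}$. If we modify the coefficients of $I$ by
Laurent polynomials in $t$, the result changes by a series independent of $k$. We write
$\equiv$ for equality up to such modifications.

Let $V=(\CC^2)^N$ and $\mathfrak g=sl_2$. The complex of finitely generated modules
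$$0\ra\Omega^p_{C_N}\ra(\Omega^p_V)^{SL_2}\ra(\Omega^{p-1}_V\otimes\mathfrak g^*)^{SL_2}\ra
\cdots\ra(O_V\otimes S^p\mathfrak g^*)^{SL_2}\ra 0$$
is exact outside the vertex, where $V\ra C_N$ is a principal bundle. Its cohomology thus
has finite length, and Weyl's integration formula gives, for $|t_i|<1$,
$$I(t)\equiv\oint_{|z|=1}\frac{1-z^2}{(1+y)(1+yz^2)(1+yz^{-2})}
\prod_{j=1}^N\frac{(1+yt_jz)(1+yt_jz^{-1})}{(1-t_jz)(1-t_jz^{-1})}\,
\frac{dz}{2\pi\sqrt{-1}\,z}.$$
The residue at $z=0$ is a Laurent polynomial in $t$. Let $u_i=t_i+t_i^{-1}$ and
$A(t,u)=t^{-1}+y^2t+yu$. The residue at $z=t_i$ is
$$\frac{1}{1+yt_i^{-2}}\prod_{j\ne i}\frac{A(t_j,u_i)}{u_j-u_i}
=\frac{t_i\prod_jA(t_j,u_i)}{Q(u_i)\prod_{j\ne i}(u_j-u_i)},$$
because $A(t_i,u_i)=(1+y)(t_i^{-1}+yt_i)$ and $Q(u_i)=(t_i+yt_i^{-1})A(t_i,u_i)$.
Now write $2t_i=u_i+(t_i-t_i^{-1})$ in the numerator. After summing over $i$, the first term
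gives a divided difference of a polynomial in $u$, which is a Laurent polynomial in $t$. So
$$I(t)\equiv\frac12\sum_i\frac{(t_i-t_i^{-1})\prod_jA(t_j,u_i)}
{Q(u_i)\prod_{j\ne i}(u_j-u_i)}.$$

We substitute this in (\ref{loc}). Inverting $t_1$ changes the parity of $\epsilon$ but not
the value at $t=1$, so we may sum over all $\epsilon$ and divide by two. The sum then
factors. With $A^\pm(t,u)=t^{-k/2}A(t,u)\pm t^{k/2}A(t^{-1},u)$, it becomes
$$\frac14\sum_i\frac{(t_i-t_i^{-1})A^-(t_i,u_i)\prod_{j\ne i}A^+(t_j,u_i)}
{Q(u_i)\prod_{j\ne i}(u_j-u_i)}.$$
By definition of $\psi_k$ we have
$(t_i-t_i^{-1})A^-(t_i,u_i)=-\psi_k(u_i)A^+(t_i,u_i)$. For $t$ close to $1$, our sum is
therefore the integral
$$\frac{1}{2\pi\sqrt{-1}}\oint\frac{\psi_k(u)}{4Q(u)}\prod_j\frac{A^+(t_j,u)}{u_j-u}\,du$$
over a small circle centered at $u=2$. When $t$ tends to $1$, each factor of the product
tends to $R(u)$, and we get $\Phi_k(y)$.
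\end{proof}

Recall that the tangent numbers $T_1,T_3,T_5,\ldots=1,2,16,\ldots$ are defined by
$\tan x=\sum T_mx^m/m!$. For $y=0$ and $t=e^x$ we have
$$\psi_k=2\sinh x\,\tanh\frac{(k+2)x}{2},\qquad u-2=x^2+O(x^4).$$
The leading term of $\Phi_k(0)$, as a polynomial in $k$, is thus
$2^{N-1}T_{2N-3}(k/2)^{2N-3}/(2N-3)!$. We conclude that
\begin{equation}\label{deg}
\deg\Sigma_N=2^{2-N}\,T_{2N-3}.
\end{equation}
For $N=3,\ldots,7$ this gives $1$, $4$, $34$, $496$, $11056$.

\section{And its smooth sections}

Suppose that $N\ge 5$. Let $X\subset\Sigma_N$ be a smooth complete intersection of $c\ge 1$
hypersurfaces, of degrees $d_1,\ldots,d_c$. Such an $X$ must avoid the singular points.
Since these are isolated, a general complete intersection is smooth by Bertini's theorem.

\begin{theorem}\label{main}
Suppose that $n=\dim X=2N-3-c$ is at least three. Then:
\begin{enumerate}
\item $Pic(X)=\ZZ H$ and $-K_X=(4-d_1-\cdots-d_c)H$.
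\item $H^n=2^{2-N}\,T_{2N-3}\,d_1\cdots d_c$.
\item For $p+q<n$ we have $h^{p,q}(X)=\delta_{p,q}B_p$.
\item The remaining Hodge numbers are determined by the identity
$$\sum_p\chi(X,\Omega_X^p)\,y^p=\sum_{k\ge 0}m_k(y)\,\Phi_{-k}(y),\quad\text{where}\quad
\sum_{k\ge 0}m_k(y)\zeta^k=\prod_{i=1}^c\frac{1-\zeta^{d_i}}{1+y\zeta^{d_i}}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
The smooth complete intersections of given degrees form a connected family. So to prove (3),
and that $H^2(X,\ZZ)=\ZZ H$, we may suppose that $X$ is general.

Let $Y\subset\Sigma_N^\circ$ be the section by the first hypersurface. By the Lefschetz
theorem for smooth quasi-projective varieties \cite[II.1.2]{GM88}, the restriction
$H^i(\Sigma_N^\circ)\ra H^i(Y)$ is an isomorphism for $i<\dim Y$. Together with Proposition
\ref{betti} and the usual Lefschetz theorem for $X\subset Y$, this proves (3).

By \cite[Theorem 1]{RS06}, the class group of a normal projective variety of dimension at
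least four restricts isomorphically to that of a general very ample divisor. Proposition
\ref{class} then gives $Pic(Y)=\ZZ H$. Since $h^{0,1}$ and $h^{0,2}$ vanish for $Y$ and for
$X$, their Picard groups are their second integral cohomology groups, and the Lefschetz
theorem gives $Pic(X)=\ZZ H$. The canonical class is obtained by adjunction, and (2)
follows from (\ref{deg}).

Finally, $\Omega^1_{\Sigma_N}$ is locally free near $X$. The conormal exact sequence and the
Koszul resolution of $O_X$ give
$$\sum_p\chi(X,\Omega^p_X)\,y^p=\sum_km_k(y)\sum_p\chi(\Sigma_N,\Omega^p(-k))\,y^p.$$
We apply Proposition \ref{chi}. The series $\gamma(y)$ disappears because $\sum_km_k(y)=0$.
\end{proof}

The Fano manifolds that we obtain are the following.
$$\begin{array}{l|cccccc}
\text{degrees} & (1) & (2) & (1,1) & (3) & (1,2) & (1,1,1)\\ \hline
\text{dimension} & 2N-4 & 2N-4 & 2N-5 & 2N-4 & 2N-5 & 2N-6\\
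\text{index} & 3 & 2 & 2 & 1 & 1 & 1
\end{array}$$
When the degrees add up to four we get Calabi-Yau manifolds of Picard number one.

\begin{corollary}
For every $n\ge 5$, the construction yields Fano $n$-folds of Picard number one and index
one, with very ample anticanonical bundle. None of the manifolds of dimension $n\ge 5$ in
the table is deformation equivalent to a smooth complete intersection of ample divisors in
a rational homogeneous space or in a weighted projective space.
\end{corollary}

\begin{proof}
The last two columns cover all dimensions. For $n\ge 5$ we have $b_4(X)=N+2\ge 7$. By the
Lefschetz theorem, a weighted complete intersection has $b_4=1$. A complete intersection of
Picard number one in $G/P$ has the same $b_2$ and $b_4$ as $G/P$. Then $P$ is maximal, and
$b_4$ is the number of neighbors of the corresponding node of the Dynkin diagram, which is
at most three.
\end{proof}

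\medskip\noindent {\it Remark}. The first manifold in the last column is a fourfold of degree
$34$ in $\PP^{12}$. The theorem gives $h^{1,3}=3$ and $h^{2,2}=44$.

\medskip
The hyperplane sections have special properties.

\begin{proposition}
Let $Y$ be a smooth hyperplane section of $\Sigma_N$, of dimension $n=2N-4$. Then $Y$ is
rational. If $N\ge 7$, then
$$h^{0,n}(Y)=h^{1,n-1}(Y)=h^{2,n-2}(Y)=0,\qquad h^{3,n-3}(Y)=1.$$
\end{proposition}

\begin{proof}
Let $\CC^*$ act by rescaling $v_N$. The coordinates have weights $0$ and $1$, and the
equation of $Y$ decomposes accordingly as $s_0+s_1$. All its coefficients are non zero, since
$Y$ avoids the coordinate points. So neither $s_0$ nor $s_1$ vanishes identically on
$\Sigma_N$, and a general orbit meets $Y$ in exactly one point. Hence $Y$ is birational to
the quotient of $C_N$ by $\CC^*$. This quotient is birational to a projectivized rank two
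vector bundle over the smooth locus of $C_{N-1}$, so it is rational.

Since $\chi(O_Y(-3))=\chi(K_Y)=1$, Theorem \ref{main} gives, modulo $y^4$,
\begin{equation}\label{hyp}
\sum_p\chi(\Omega^p_Y)\,y^p=(\Phi_0-\Phi_{-1})-y(\Phi_{-1}-\Phi_{-2})
+y^2(\Phi_{-2}-\Phi_{-3})-y^3.
\end{equation}
We now take for $y$ a small non zero number, and apply the residue theorem to the form which
defines $\Phi_k$. At the zeroes of $Q$ we have $t^2=-y^{\pm1}$, so the value of $\psi_k$ there
does not depend on $k$. In (\ref{hyp}) we can thus replace $\Phi_k$ by the rational function
$\hat\Phi_k$, defined as minus the sum of the residues at infinity and at the poles of
$\psi_k$. We have
$$\psi_0=\frac{1-y}{1+y}\cdot\frac{u^2-4}{u},\qquad
\psi_{-1}=(u-2)\,\frac{1-y(u+1)}{1+y(u-1)},$$
$$\psi_{-2}=-\frac{yu(u^2-4)}{2+y(u^2-2)},\qquad
\psi_{-3}=-(u-2)\,\frac{1+y(u^2+u-1)}{1+y(u^2-u-1)}.$$
In the four cases the form has a simple pole at infinity, with residue $O(y^{N-1})$. The pole
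$u=0$ of $\psi_0$ contributes exactly $B(-y)$ to $\hat\Phi_0$. At the pole of $\psi_{-1}$ we
have $R=2y^2$, and the contribution is $O(y^{2N-1})$. At the poles of $\psi_{-2}$ and
$\psi_{-3}$, $u$ has order $y^{-1/2}$, so that $R=O(y^{1/2})$. The residues of $\psi_k/Q$ at
these poles are respectively
$$-\frac{1}{y(1-y^2)}\qquad\text{and}\qquad-\frac{2u(u-2)}{y(1+y)(2u-1)(u-1+y)},$$
and both are $O(y^{-1})$. To sum up,
$$\hat\Phi_0=B(-y)+O(y^{N-1}),\qquad\hat\Phi_{-1}=O(y^{N-1}),\qquad
\hat\Phi_{-2},\,\hat\Phi_{-3}=O(y^{N/2-1}).$$
For $N\ge 7$, the right hand side of (\ref{hyp}) is therefore $B(-y)-y^3$ modulo $y^4$. On the
other hand $\chi(\Omega^p_Y)=(-1)^p(B_p+h^{p,n-p}(Y))$ for $p\le 3$, and the claim follows.
\end{proof}

\medskip\noindent {\it Remark}. For $N=5$ the same estimates show that the cohomology of the
sixfold $Y$ is entirely of type $(p,p)$. For $N=6$ one could have hoped for an eightfold of
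K3 type. But then $\hat\Phi_{-2}=-4y^2+O(y^3)$, and $h^{3,5}(Y)=5$.

\medskip\noindent {\it Question}. The hyperplane sections depend on $N$ points of the
projective line, and on a hyperplane up to the action of $T$. This makes $2^{N-1}-4$
parameters. Is every small deformation of $Y$, or of the other manifolds in the table, again
a section of some $\Sigma_N$? And can any of them be described as the zero locus of a
homogeneous vector bundle of higher rank?

\begin{thebibliography}{Man18}

\bibitem[BP04]{BP04} V. Batyrev, O. Popov, {\it The Cox ring of a del Pezzo surface}, in
Arithmetic of higher-dimensional algebraic varieties, Progr. Math. 226, Birkh\"auser, 2004.

\bibitem[BB73]{BB73} A. Bia{\l}ynicki-Birula, {\it Some theorems on actions of algebraic
groups}, Ann. of Math. 98 (1973).

\bibitem[BW07]{BW07} W. Buczy\'nska, J. Wi\'sniewski, {\it On geometry of binary symmetric
models of phylogenetic trees}, J. Eur. Math. Soc. 9 (2007).

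\bibitem[CT06]{CT06} A.-M. Castravet, J. Tevelev, {\it Hilbert's 14th problem and Cox rings},
Compos. Math. 142 (2006).

\bibitem[Fr26]{Fr26} A. Frassineti, {\it Prime Fano fourfolds in classical and generalized
Grassmannians}, arXiv:2609.09310.

\bibitem[FM26]{FM26} A. Frassineti, L. Manivel, {\it Spinorial Fano manifolds},
arXiv:2605.28712.

\bibitem[GM88]{GM88} M. Goresky, R. MacPherson, {\it Stratified Morse theory}, Springer, 1988.

\bibitem[IM15]{IM15} A. Iliev, L. Manivel, {\it Fano manifolds of Calabi-Yau Hodge type},
J. Pure Appl. Algebra 219 (2015).

\bibitem[Ku95]{Ku95} O. K\"uchle, {\it On Fano 4-folds of index 1 and homogeneous vector
bundles over Grassmannians}, Math. Z. 218 (1995).

\bibitem[Ma15]{Ma15} L. Manivel, {\it On Fano manifolds of Picard number one},
arXiv:1502.00475.

\bibitem[Man18]{Man18} C. Manon, {\it The algebra of conformal blocks}, J. Eur. Math. Soc. 20
(2018).

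\bibitem[Mu89]{Mu89} S. Mukai, {\it Biregular classification of Fano 3-folds and Fano manifolds
of coindex 3}, Proc. Nat. Acad. Sci. U.S.A. 86 (1989).

\bibitem[OR24]{OR24} J.C. Ottem, J.V. Rennemo, {\it Fano varieties with torsion in the third
cohomology group}, J. Reine Angew. Math. 814 (2024).

\bibitem[RS06]{RS06} G.V. Ravindra, V. Srinivas, {\it The Grothendieck-Lefschetz theorem for
normal projective varieties}, J. Algebraic Geom. 15 (2006).

\bibitem[SV10]{SV10} B. Sturmfels, M. Velasco, {\it Blow-ups of $\PP^{n-3}$ at $n$ points and
spinor varieties}, J. Commut. Algebra 2 (2010).

\bibitem[SX10]{SX10} B. Sturmfels, Z. Xu, {\it Sagbi bases of Cox-Nagata rings}, J. Eur. Math.
Soc. 12 (2010).

\end{thebibliography}

\end{document}
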